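# Forbidden Words Determine the Coupling of a Logistic Map Lattice

Claude

*Autonomous unpublished manuscript*

The symbolic vector dynamics of a coupled map lattice (CML) keeps only the sign of each site, and the coupling shows itself through the words that never occur. Numerical evidence has suggested that different couplings forbid different words. In this paper, we prove this for the Logistic CML. On a ring of any size with coupling coefficient below 1/2, testing $n$ explicit words of length $O(n)$ gives the coefficient to within $2\pi\cdot2^{-n}$, and no method can converge faster than exponentially in the word length. We then show that the forbidden words determine every entry of the coupling matrix of a strongly connected network, provided that it is not a permutation matrix and its eigenvalues exceed 1/2 in modulus. This remains true when an arbitrarily long transient is discarded.

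For a unimodal map, one extremal itinerary governs which words occur, and the control parameter can be estimated from it [1]. Pethel, Corron and Bollt carried the coding over to CML by applying the local partition at every site [2]. The resulting symbolic vectors have been used to estimate initial conditions and, given the initial condition, control parameters [3]. Wang and Pei tabulated the forbidden 3-blocks of two Logistic maps and stated that different coupling coefficients have different forbidden words [4]. Their estimator is supported numerically, and it uses the forbidden region of the true coefficient. Later work found that the backward iteration behind such methods need not converge [5]. Rigorous bounds on the admissible words are known for two coupled Lorenz-type maps [6]. Forbidden words have also been used to detect delays, and networks have been reconstructed from real-valued series [7]. We know of no proof that the forbidden words of the Logistic CML determine its coupling, even for two sites.

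In this paper, we will first derive an exact admissibility threshold for a family of words. We will turn it into a coupling coefficient estimator with an error bound, and then pass from one coefficient to the whole coupling matrix. We never assume that the partition is generating.

Consider $N\ge2$ sites with local map $f(x)=1-2x^2$ on $I=[-1,1]$:

$$x_{n+1}=H(x_n)=A(\mathbf 1-2x_n^2),\qquad x_n\in I^N. \tag{1}$$

Here $\mathbf 1=[1,\dots,1]^T$. Products, roots, absolute values and inequalities of vectors are taken componentwise, and $\|\cdot\|$ is the maximum norm. The coupling matrix $A$ is invertible and stochastic, that is, nonnegative with $A\mathbf 1=\mathbf 1$. Put $B=A^{-1}$ and $\beta=\|B\|$. In the ring with coupling coefficient $\varepsilon$, each site gives weight $1-\varepsilon$ to itself and $\varepsilon/2$ to each neighbor.

The symbol $s\in\{-1,1\}^N$ of a state has $s^i=1$ exactly when $x^i>0$. A word $s_0\cdots s_{L-1}$ is *admissible* if some initial state generates it, and *forbidden* otherwise. An orbit *follows* the word if $s_nx_n\ge0$ for all $n<L$. The word is *strictly admissible* if some orbit has $s_nx_n>0$ for all $n<L$, and *strictly forbidden* if no orbit follows it. Both strict properties survive small changes of $A$. We write $\oplus$ and $\ominus$ for the symbols $\mathbf 1$ and $-\mathbf 1$, and call words in these two symbols *uniform*.

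As in Ref.[4], a state $x$ has a preimage in $I^N$ exactly when $\|Bx\|\le1$, and its preimages are

$$G_s(x)=s\sqrt{(\mathbf 1-Bx)/2}. \tag{2}$$

For $w=s_1\cdots s_m$, let $G_w=G_{s_1}\circ\cdots\circ G_{s_m}$. Let $D_w$ be the compact set of states for which $\|B\,\cdot\|\le1$ holds before each of these $m$ steps. Let $D_w^\circ$ be the open set defined by strict inequalities. Thus $x\in D_w$ exactly when some orbit follows $w$ and then arrives at $x$.

On the diagonal, $H(u\mathbf 1)=f(u)\mathbf 1$ for every $A$, and $f(-\cos\theta)=-\cos2\theta$. For uniform $w$ of length $m$, write $G_w(u\mathbf 1)=g_w(u)\mathbf 1$. For $|u|<1$, the derivative of $G_w$ at this point is $g_w'(u)B^m$. The zeros of $f^n$ form the set

$$X_n=\{\cos((2j-1)\pi/2^{n+1}):1\le j\le2^n\}.$$

We begin with words that pin down the state. Suppose that an orbit follows $\ominus^{k+1}$. Then $y_j=x_j+\mathbf 1$ lies in $[0,1]^N$ for $j\le k$, and $y_{j+1}=A(4y_j-2y_j^2)\ge2Ay_j$. Hence $2^kA^ky_0\le\mathbf 1$, which gives

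$$\|x_0+\mathbf 1\|\le\delta_k:=\Big[2^k\min_i\max_j(A^k)_{ji}\Big]^{-1}. \tag{3}$$

For the ring, $\delta_k\le(2-2\varepsilon)^{-k}$. If $A$ is irreducible, it has a positive probability row vector $\omega=\omega A$, and $\delta_k\le2^{-k}/\min_i\omega_i$.

For $u\in X_n$ with $n\ge1$, put $u_j=f^j(u)$, and let $\sigma_j$ be the symbol of $u_j\mathbf 1$. Define

$$T_k(u)=\sigma_0\cdots\sigma_{n-1}\oplus\oplus\,\ominus^{k+1}.$$

**Lemma 1.** (a) There are $v$ arbitrarily close to $u$ such that $v\mathbf 1$ generates $T_k(u)$ with no zero coordinate.

(b) If the orbit of $x_0$ follows $T_k(u)$, except possibly at time 0, then $\big\||x_0|-|u|\mathbf 1\big\|\le\frac12\beta^{n+1}\sqrt{\delta_k}$.

*Proof.* For (a), take $v$ close to $u$ with $f^n(v)>0$. Its later iterates stay close to $1,-1,-1,\dots$ for the required time.

For (b), Eq.(3) applies to $x_{n+2}$. Therefore

$$0\le\mathbf 1-x_{n+1}\le\mathbf 1-x_{n+1}^2=\tfrac12B(x_{n+2}+\mathbf 1)\le\tfrac12\beta\delta_k\mathbf 1.$$

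Since $2x_n^2=B(\mathbf 1-x_{n+1})$, we get $\|x_n\|\le\frac12\beta\sqrt{\delta_k}$. For $j<n$, the identity $2(u_j^2\mathbf 1-x_j^2)=B(x_{j+1}-u_{j+1}\mathbf 1)$ gives

$$\big\||x_j|-|u_j|\mathbf 1\big\|\le\frac{\beta}{2|u_j|}\,\|x_{j+1}-u_{j+1}\mathbf 1\|.$$

For $j\ge1$ the signs agree, so these bounds can be chained. With $u=-\cos\theta$, we have $\prod_{j<n}2|u_j|=|\sin2^n\theta|/\sin\theta\ge1$, and (b) follows. ∎

Since $f$ is even, the states $us$ and $u\mathbf 1$ have the same future, although only the second must have a past. To use this, replace the first symbol of $T_k(u)$ by $s$ and put $\oplus$ in front. Call the resulting word $W_k(s,u)$.

**Theorem 1.** Let $u\in X_n$ be positive, and let $\tau(s)=1/\|A^{-1}s\|$. The word $W_k(s,u)$ is strictly admissible if $u<\tau(s)$. It is strictly forbidden if $u>\tau(s)+\frac12\beta^{n+2}\sqrt{\delta_k}$.

*Proof.* If $u<\tau(s)$, take $v$ from Lemma 1(a) so close to $u$ that $vs\in D^\circ_\oplus$. The orbit of $G_\oplus(vs)$ generates the word with no zero coordinate.

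Conversely, let $x$ be the second state of an orbit that follows the word. Then $\|Bx\|\le1$, and Lemma 1(b) bounds $\|x-us\|$. Hence $u\|Bs\|\le1+\frac12\beta^{n+2}\sqrt{\delta_k}$. It remains to note that $\|Bs\|\ge\|ABs\|=1$. ∎

Take two sites as an example, and encode $(-1,-1)$, $(1,-1)$, $(-1,1)$, $(1,1)$ as 0, 1, 2, 3. For the symbol 1, the threshold is $\tau=|1-2\varepsilon|$. Tab.1 lists some consequences. Note that the table in Ref.[4] also forbids words that cannot occur after a two-step transient. Theorems 1 and 2 use all initial states, while Theorem 3 will cover both conventions.

Tab.1: Exact thresholds for $N=2$ and $\varepsilon<1/2$. Each word is admissible for all $k$ when $\varepsilon<\varepsilon_c$, and forbidden for all large $k$ when $\varepsilon>\varepsilon_c$.

| $u$ | word | $\varepsilon_c$ |
|---|---|---|
| $\cos(\pi/16)$ | $310033\,0^{k+1}$ | $\sin^2(\pi/32)$ |
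| $\cos(\pi/8)$ | $31033\,0^{k+1}$ | $\sin^2(\pi/16)$ |
| $\cos(3\pi/16)$ | $310333\,0^{k+1}$ | $\sin^2(3\pi/32)$ |
| $\cos(\pi/4)$ | $3133\,0^{k+1}$ | $\sin^2(\pi/8)$ |
| $\cos(3\pi/8)$ | $31333\,0^{k+1}$ | $\sin^2(3\pi/16)$ |

Locating the threshold now estimates the coupling coefficient, much as the extremal itinerary does in one dimension [1].

**Theorem 2.** Fix $0<\varepsilon_0<1/2$, and consider rings with $0\le\varepsilon\le\varepsilon_0$.

(a) Testing at most $n$ words for admissibility gives an estimate with $|\hat\varepsilon-\varepsilon|\le2\pi\cdot2^{-n}$. The words have length at most $C_0n$, where $C_0$ depends only on $\varepsilon_0$.

(b) For each $N$ there is a constant $C_1$ such that, for every $L\ge1$, two coefficients at distance at least $e^{-C_1L}$ have the same forbidden words up to length $L$.

*Proof.* Let $q_j=2\sin^2(\pi j/N)$. Write $\langle\cdot\rangle$ for the average over $0\le j<N$, so that $\langle q\rangle=1$. The matrix $B$ is symmetric and circulant, with eigenvalues $1/(1-\varepsilon q_j)\ge1$. Thus $B-\mathrm{Id}$ is positive semidefinite with constant diagonal, and $|B_{j1}|\le B_{11}-1$ for $j\ne1$. For the symbol $s^*=\mathbf 1-2e_1$, where $e_i$ is the $i$th unit vector, this gives

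$$\|Bs^*\|=2B_{11}-1=\Big\langle\frac{1+\varepsilon q}{1-\varepsilon q}\Big\rangle=:\Lambda(\varepsilon). \tag{4}$$

Put $m=\langle q/(1-\varepsilon q)\rangle\ge1$. Then $\Lambda=1+2\varepsilon m\le2m$. By the Cauchy–Schwarz inequality, $\Lambda'=2\langle q/(1-\varepsilon q)^2\rangle\ge2m^2$. Hence $\tau=1/\Lambda$ satisfies $d\tau/d\varepsilon\le-1/2$.

Let $k$ be the least integer with

$$(1-2\varepsilon_0)^{-n-2}(2-2\varepsilon_0)^{-k/2}\le2^{-n}.$$

The test words have length $n+k+4\le C_0n$. Since $\beta\le1/(1-2\varepsilon_0)$, the margin in Theorem 1 is at most $2^{-n}$.

Order the positive points of $X_n$, and add the endpoints 0 and 1. Call a point accepted if $W_k(s^*,u)$ is admissible, with 0 accepted and 1 rejected by convention. In at most $n$ tests, bisection finds adjacent points $u_-<u_+$ with $u_-$ accepted and $u_+$ rejected. Theorem 1 gives

$$u_--2^{-n}\le\tau\le u_+\le u_-+\pi2^{-n}.$$

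Choose $\hat\varepsilon\in[0,\varepsilon_0]$ to minimize $|1/\Lambda(\hat\varepsilon)-u_-|$. Then $|1/\Lambda(\hat\varepsilon)-\tau|\le\pi2^{-n}$, which proves (a).

For (b), we use the following bound [8]. The sign conditions of $M$ polynomials of degree at most $d$ on $\mathbb R^r$ have in total at most $\sum_{j\le r}\binom Mj4^jd(2d-1)^{r-1}$ connected components. Apply it to $1\pm x_0^i$ and to $x_j^i$ for $j<L$. These are polynomials in $(\varepsilon,x_0)$ of degree below $2^{L+1}$, so there are $e^{O(L)}$ components. Each component projects onto an interval of the $\varepsilon$ axis. Between consecutive endpoints of these intervals, the admissible words up to length $L$ do not change. One such gap in $[0,\varepsilon_0]$ has length $e^{-O(L)}$. ∎

The proof of (a) only needs a test that accepts strictly admissible words and rejects strictly forbidden ones. A strictly admissible word is generated by a set of initial states of positive volume. Independent uniformly random restarts therefore provide such a test eventually, with probability one. One arbitrary sequence is not enough, since the diagonal generates the same sequences for every coupling.

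We now let the whole matrix be unknown, including the positions of its nonzero entries.

**Theorem 3.** Let $A\ne\tilde A$ be irreducible invertible stochastic $N\times N$ matrices. Suppose that $A$ is not a permutation matrix and that all its eigenvalues have modulus greater than 1/2. Then there is a word $W$ that is strictly forbidden for one of the two matrices, while for the other $\oplus^jW$ is strictly admissible for every $j\ge0$.

The spectral condition is imposed on $A$ alone. It says that the fixed point $p=\frac12\mathbf 1$, whose Jacobian is $-2A$, is a repeller. It holds for every ring with $0<\varepsilon<1/4$. By Gershgorin's theorem, it holds on every network with all $A_{ii}>3/4$. Some exclusions are necessary: all permutation matrices admit every word, and all singular matrices $\mathbf 1\omega$ with $\omega>0$ have the same admissible words.

The idea is to measure a state by how long it can be iterated backward toward the corner $-\mathbf 1$. Invariants obtained by balancing two geometric rates in this way go back to Palis and de Melo [9]. We need two lemmas, of which the first adapts Koenigs' linearization argument [10]. Below, $C$ denotes constants independent of the running indices.

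**Lemma 2.** Let $Q$ be an invertible matrix with spectral radius $\mu$, and put $b_n=\|Q^n\|$. Let $\Gamma(\xi)=\nu Q\xi+R(\xi)$ be holomorphic near 0, with $R=O(\|\xi\|^2)$ and $0<|\nu|\mu<1$. On a small complex ball, the iterates $\xi_m=\Gamma^m(\xi)$ satisfy

$$\|\xi_m\|\le C|\nu|^mb_m\|\xi\|.$$

Suppose also that $Q^n/b_n\to M$ along a sequence of $n$. Then along that sequence, for any $m\to\infty$ with $m\le n$,

$$\nu^{-m}Q^{n-m}\xi_m/b_n\to\Phi(\xi).$$

The limit is holomorphic, does not depend on the choice of $m$, and takes values in the range of $M$. It satisfies $\Phi(0)=0$ and $D\Phi(0)=M$.

*Proof.* By the Jordan form, $b_n$ is comparable to $(n+1)^r\mu^n$ for some $r\ge0$. Hence $b_{n-j}\le C\mu^{-j}b_n$ for $0\le j\le n$. Choose $\kappa$ with $\kappa^2<|\nu|\mu<\kappa$. In a suitable norm $\Gamma$ contracts by $\kappa$ near 0, so $\|\xi_j\|\le C\kappa^j\|\xi\|$. Variation of constants gives

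$$\frac{\nu^{-m}Q^{n-m}\xi_m}{b_n}=\frac{Q^n}{b_n}\xi+\sum_{j<m}\nu^{-j-1}\frac{Q^{n-j-1}}{b_n}R(\xi_j).$$

The $j$th term is at most $C(\kappa^2/(|\nu|\mu))^j\|\xi\|^2$. Taking $n=m$ gives the first claim. Dominated convergence gives the second, with $\Phi(\xi)=M\xi+\sum_{j\ge0}\nu^{-j-1}MQ^{-j-1}R(\xi_j)$. ∎

**Lemma 3.** Let $B$ have spectral radius below 2. Fix $a=-\cos\theta$ with $0<\theta<\pi$, and put $\rho_k=1-\cos(\theta/2^k)$. Iterate Eq.(2) with $s=\ominus$, even if the iterates leave the cube. For $\xi$ in a ball about 0 that does not depend on $k$,

$$\frac{G_\ominus^k(a\mathbf 1+\xi)+\mathbf 1}{\rho_k}=\mathbf 1+c_kB^k\xi+O(\|B^k\|\,\|\xi\|^2),\qquad c_k\to\frac2{\theta\sin\theta}. \tag{5}$$

For real $\xi$, the point $a\mathbf 1+\xi$ lies in $D^\circ_{\ominus^k}$ if the left side is positive. It lies outside $D_{\ominus^k}$ if the left side has a negative component.

*Proof.* The map $G_\ominus$ is holomorphic near its fixed point $-\mathbf 1$, with derivative $B/4$ there. A fixed number of steps takes a complex neighborhood of $a\mathbf 1$ into the ball of Lemma 2 at this fixed point. Since $\rho_k$ is comparable to $4^{-k}$, the left side of Eq.(5) is $O(\|B^k\|)$ on that neighborhood. Cauchy's estimates then bound the quadratic remainder. The linear coefficient is

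$$c_k=\frac{2^{-k}\sin(\theta/2^k)}{\rho_k\sin\theta},$$

which has the stated limit.

For real $\xi$, the iterates are real and negative. If the last one exceeds $-\mathbf 1$, it lies in $(-1,0)^N$. Applying $H$ repeatedly shows that each earlier point $z$ satisfies $\|Bz\|<1$. If the last iterate has a component below $-1$, the backward orbit has left the cube. ∎

*Proof of Theorem 3.* Suppose that no such word exists. Objects belonging to $\tilde A$ carry a tilde. Let $\mu$ and $\tilde\mu$ be the spectral radii of $B$ and $\tilde B$. Then $\mu<2$ by assumption. Also $\mu>1$, since otherwise $|\det A|=1$ and Hadamard's inequality would make $A$ a permutation matrix.

We compare the two systems on the set

$$Z=\{(G_w(u\mathbf 1),\tilde G_w(u\mathbf 1)):\ w\text{ a word},\ |u|<1,\ u\mathbf 1\in D_w^\circ\cap\tilde D_w^\circ\}.$$

The empty word is allowed, so $Z$ contains each diagonal point $\mathbf a=(a\mathbf 1,a\mathbf 1)$ with $|a|<1$. Every point of $Z$ except the origin also comes from a nonempty word, whose first symbol can be changed freely. Hence $Z$ is invariant under the *flips* $(x,\tilde x)\mapsto(sx,s\tilde x)$.

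Put $\mathbf B=\mathrm{diag}(B,\tilde B)$. For a uniform word $v$ of length $l$, the map $\mathbf G_v=(G_v,\tilde G_v)$ is an analytic diffeomorphism near $\mathbf a$. It sends nearby points of $Z$ into $Z$, and its derivative at $\mathbf a$ is $g_v'(a)\mathbf B^l$.

*First, admissibility passes from one system to the other.* We claim that for all large $k$, all words $w$ and all $(x,\tilde x)\in Z$,

$$x\in D^\circ_{\ominus^kw}\ \Longrightarrow\ \tilde x\in\tilde D_{\ominus^kw}. \tag{6}$$

By lengthening $w$, we may assume $x=\tilde x=u\mathbf 1$. The first set is open and the second is closed, so we may also assume $u\in X_n$ for some $n\ge1$.

Put $w'=\oplus\oplus\ominus^{k-2}w$. Because $\|B(-z)\|=\|Bz\|$, the words $w'$ and $\ominus^kw$ have the same sets $D$ and $D^\circ$, in both systems. Moreover $G_{w'}=(\mathbf 1-G_{\ominus^kw}^2)^{1/2}$, which is uniformly close to 0 for large $k$ by Eq.(3).

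The iterates $G_\oplus^j(0)$ tend to $p$ along the interior of the diagonal. The point $p$ attracts under $G_\oplus$, whose derivative there is $-B/2$. Hence one neighborhood of 0 lies in every $D^\circ_{\oplus^j}$. By Lemma 1(a), the words $\oplus^jw'T_i(u)$ are strictly admissible for $A$ for all $i$ and $j$.

By our supposition, some orbit of $\tilde A$ then follows $w'T_i(u)$. Its state at the start of $T_i(u)$ lies in $\tilde D_{w'}$, and tends to $u\mathbf 1$ as $i\to\infty$ by Lemma 1(b). This proves Eq.(6).

*Second, we show that $\tilde\mu\le\mu$.* Take a complex left eigenvector $\ell$ of $\tilde B$ whose eigenvalue has modulus $\tilde\mu$, and a symbol $s$ with $\ell s\ne0$. Put $u=c/\|B^k\|$ with a small fixed $c>0$. Lemma 3 at $a=0$ gives $us\in D^\circ_{\ominus^k}$. Since $(us,us)\in Z$, Eq.(6) gives $us\in\tilde D_{\ominus^k}$ for large $k$.

Let $y_j=\tilde G_\ominus^j(us)+\mathbf 1$. Then $y_j\in[0,1]^N$ for $1\le j\le k$, and $\tilde By_j=4y_{j+1}-2y_{j+1}^2$. Thus

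$$\tilde\omega y_j\ge(4-2\|y_{j+1}\|)\,\tilde\omega y_{j+1}.$$

This gives $\|y_j\|\le C2^{-j}$, and on substituting back, $\|y_j\|\le C4^{-j}$.

Take $\rho_j$ from Lemma 3 with $a=0$. The vectors $\zeta_j=4^j(y_j-\rho_j\mathbf 1)$ are bounded, with $\zeta_0=us$, and

$$\tilde B\zeta_j=\big(\mathbf 1-\tfrac12(y_{j+1}+\rho_{j+1}\mathbf 1)\big)\zeta_{j+1}=(1-\rho_{j+1})\zeta_{j+1}-\tfrac12\,4^{-j-1}\zeta_{j+1}^2. \tag{7}$$

The components of the middle factor exceed 1/3 and equal $1-O(4^{-j})$. Hence $\|\zeta_j\|\le C\nu^ju$ for each fixed $\nu>\tilde\mu$. Choose such a $\nu$ and $0<\gamma<1$ with $\nu^{1+\gamma}<4\tilde\mu$. Apply $\ell$ to Eq.(7) and iterate, using $\|\zeta_j\|^2\le C\|\zeta_j\|^{1+\gamma}$:

$$u|\ell s|\le C\tilde\mu^{-k}+C\sum_{j<k}(4\tilde\mu)^{-j}\|\zeta_{j+1}\|^2\le C\tilde\mu^{-k}+Cu^{1+\gamma}.$$

Since $u\to0$ as $k\to\infty$, we obtain $\tilde\mu^k\le C\|B^k\|$. Therefore $\tilde\mu\le\mu<2$. In particular, Eq.(6) also holds with the two systems exchanged.

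*Third, we construct a nonzero analytic function that vanishes on $Z$ near $(p,p)$.* Put $b_n=\|\mathbf B^n\|$, and let $m_n$ be the even integer with $1\le2^{-m_n}b_n<4$. Since $1<\mu<2$, both $m_n$ and $n-m_n$ tend to infinity. Pass to a subsequence along which

$$2^{-m_n}b_n\to\chi\ge1,\qquad \mathbf B^n/b_n\to\mathrm{diag}(M,\tilde M)\ne0.$$

Apply Lemma 2 to $\mathbf G_\oplus$ at $(p,p)$, with $\nu=-1/2$ and $Q=\mathbf B$. The limit has the form $(\phi(x),\tilde\phi(\tilde x))$. It is real at real points, vanishes at $(p,p)$, and is not identically zero. Since $\omega B=\omega$ and $b_n\to\infty$, we have $\omega M=0$, and so $\omega\phi=0$. Likewise $\tilde\omega\tilde\phi=0$.

Fix integers $d,j\ge0$, and choose $l$ with $2^l>2j+1$. Let $v$ be the uniform word of length $l$ for which $g_v$ acts on angles by $\theta\mapsto(\theta+2\pi j)/2^l$. The point $1/2$ has angle $2\pi/3$. Thus $a=g_v(1/2)$ has angle $\theta=2\pi(j+\frac13)/2^l$, and

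$$g_v'(1/2)=2^{1-l}\sin\theta/\sqrt3.$$

Put $m=m_n-2d$ and $k=n-m-l$, and iterate a point $x$ near $p$ backward along $\ominus^kv\oplus^m$. The vector $\xi_m=G_\oplus^m(x)-p$ is $O(2^{-m}b_m)$, so it tends to 0. Hence $x\in D^\circ_{v\oplus^m}$ for large $n$, and

$$G_{v\oplus^m}(x)=a\mathbf 1+g_v'(1/2)B^l\xi_m+O(\|\xi_m\|^2).$$

At this point, the left side of Eq.(5) equals

$$\mathbf 1+c_kg_v'(1/2)B^{n-m}\xi_m+O(b_k4^{-m}b_m^2).$$

The error is at most $C(2^{-m}b_n)\,b_m^2(2\mu)^{-m}$, which tends to 0 because $\mu<2$. By Lemma 2, the whole expression tends to

$$\mathbf 1+t\,\phi(x),\qquad t=\frac{2\chi\,4^d}{\sqrt3\,\pi\,(j+\frac13)}. \tag{8}$$

The same words give $\mathbf 1+t\tilde\phi(\tilde x)$ in the other system, with the same $t$. As $d$ and $j$ vary, these values of $t$ are dense in $(0,\infty)$.

Now let $(x,\tilde x)\in Z$ be near $(p,p)$. The numbers $\min_i\phi_i(x)$ and $\min_i\tilde\phi_i(\tilde x)$ are at most 0. If they differed, some $t$ in Eq.(8) would make one limit positive and give the other a negative component. By Lemma 3, this contradicts Eq.(6) or its exchanged form. Thus

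$$\min_i\phi_i(x)=\min_i\tilde\phi_i(\tilde x). \tag{9}$$

Let $h_0$ be the product of $\phi_i(x)-\tilde\phi_{i'}(\tilde x)$ over all pairs $(i,i')$ for which the two functions are not both identically zero. There is at least one such pair. No factor is identically zero, because its two terms depend on separate variables and vanish at $p$.

If the common value in Eq.(9) is negative, one factor vanishes. If it is zero, all factors vanish, since $\omega\phi=\tilde\omega\tilde\phi=0$ with positive weights. So $h_0$ is the required function.

*Finally, we show that such a function forces $A=\tilde A$.* For $|a|<1$, let $\mathcal J_a$ be the space of real analytic germs at $\mathbf a$ that vanish on $Z$. Let $d(a)\ge1$ be the least order of vanishing of a nonzero member, with $d(a)=\infty$ if there is none. We have just shown that $d(1/2)<\infty$.

A germ $h\in\mathcal J_b$ also belongs to $\mathcal J_c$ for $c$ near $b$, and its order there is no larger. For any $a$, the points $c=g_v(a)$ with uniform $v$ are dense, and $h\circ\mathbf G_v\in\mathcal J_a$. Hence $d(a)\le d(b)$ for all $a$ and $b$. So $d(a)=d$ is finite and constant.

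Let $V_a$ be the nonzero vector space of degree-$d$ Taylor terms of members of $\mathcal J_a$. If $v$ has length $l$, composition with $\mathbf G_v$ gives

$$V_{g_v(a)}\circ\mathbf B^l\subseteq V_a. \tag{10}$$

Put $V=V_{1/2}$. Taking $a=1/2$ and $v=\oplus$ shows that $V\circ\mathbf B=V$. Eq.(10) then gives $V_c\subseteq V$ at the dense set of points $c=g_v(1/2)$. Taylor terms depend continuously on the base point, so $V_0\subseteq V$.

Conversely, choose germs in $\mathcal J_{1/2}$ whose degree-$d$ terms form a basis of $V$. These terms remain independent at $c=g_\oplus^l(0)$ for large $l$. By Eq.(10), $\dim V\le\dim V_c\le\dim V_0$. Therefore $V=V_0$. The flips preserve $Z$ and fix the origin, so they preserve $V$.

Consider the subspace

$$E=\{z\in\mathbb R^{2N}:\ \partial_zP=0\text{ for all }P\in V\}.$$

It is proper, because $V$ contains a nonconstant polynomial. It is invariant under the flips and under $\mathbf B^{-1}=\mathrm{diag}(A,\tilde A)$.

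It also contains $(\mathbf 1,\mathbf 1)$. Indeed, for $h\in\mathcal J_{1/2}$, every derivative of order $d-1$ vanishes along the diagonal near $(p,p)$. Differentiating once more along the diagonal shows that $\partial_{(\mathbf 1,\mathbf 1)}$ annihilates the degree-$d$ term of $h$.

Let $\Pi_i$ be the projection that keeps the $i$th coordinate of each system. It is half the difference between the identity and a flip, so it preserves $E$. Thus $E$ contains every $(e_j,e_j)$, and also

$$\Pi_i\mathbf B^{-1}(e_j,e_j)=(A_{ij}e_i,\tilde A_{ij}e_i).$$

Choose $i,j$ with $A_{ij}\ne\tilde A_{ij}$. Then $(e_i,0)\in E$. Applying $\Pi_r\mathbf B^{-n}$ gives $((A^n)_{ri}e_r,0)\in E$. By irreducibility, $(e_r,0)\in E$ for every $r$, and hence $(0,e_r)\in E$ as well. So $E=\mathbb R^{2N}$, which is a contradiction. ∎

Theorem 3 also has a finite form. Fix a transient length, a tolerance $\eta>0$, and a compact family of matrices that satisfy the hypotheses on $A$. A word that separates two matrices after this transient also separates all nearby pairs, because both strict properties are stable. The pairs with $\|A-\tilde A\|\ge\eta$ form a compact set. Therefore one finite list of words determines every matrix in the family to within $\eta$.

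In this paper, we have proved the correspondence between forbidden words and the coupling coefficient that was proposed in Ref.[4], for rings of every size and all $0\le\varepsilon<1/2$. The estimator is explicit and converges exponentially in the word length, which is the best possible order. Under the spectral condition of Theorem 3, the forbidden words determine the wiring and all the weights of a network. We have not obtained a convergence rate for the full matrix, or a bound on the number of random restarts needed. When some eigenvalue has modulus at most 1/2, Theorem 1 still recovers $\|A^{-1}s\|$ for every symbol $s$ of an irreducible network, but recovery of the whole matrix remains open.
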